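# Point mass perturbations of spectral measures: proofs from one reproducing kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Rio, Silva and Toloza proved that adding a new point mass to a solution of the generalized moment problem for a de Branges space never gives an extremal solution, for any de Branges space with the same elements. We prove this by a one-line identity that exhibits a nonzero function orthogonal to the whole space. We also give a short, self-contained proof of the theorem on selfadjoint extensions from which they derived it. The only outside results used are the Riesz representation theorem and, for the second theorem, the spectral theorem.

## 1. Statements

Inner products are antilinear in the first argument, and measures are positive Borel measures on $\mathbb R$. Results of [1] are numbered as in its arXiv version.

A *de Branges space* is a Hilbert space $\mathcal B$ of entire functions with the following properties.

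- **(A1)** Point evaluations are continuous.
- **(A2)** If $f\in\mathcal B$ vanishes at a nonreal point $w$, then $\frac{z-\bar w}{z-w}f(z)$ belongs to $\mathcal B$ and has the same norm as $f$.
- **(A3)** If $f\in\mathcal B$, then $\overline{f(\bar z)}$ belongs to $\mathcal B$ and has the same norm as $f$.

A measure $\rho$ is a *solution* of the generalized moment problem for $\mathcal B$ if
$$\langle g,f\rangle=\int_{\mathbb R}\bar g f\,d\rho\qquad(f,g\in\mathcal B).$$
It is *extremal* if, in addition, restriction to $\mathbb R$ maps $\mathcal B$ onto $L^2(\rho)$. These are Definitions 4.7 and 4.13 of [1].

Fix $\lambda\in\mathbb R$ and $a>0$. By (A1) there is $k\in\mathcal B$ with
$$\langle k,f\rangle=f(\lambda)\qquad(f\in\mathcal B).$$
Put $K=k(\lambda)=\|k\|^2$.

**Theorem 1.** *Let $\rho$ be a solution for $\mathcal B$ with $\rho(\{\lambda\})=0$. Then no subset of $\mathcal B$ is dense in $L^2(\rho+a\delta_\lambda)$. In particular, $\rho+a\delta_\lambda$ is not an extremal solution for any de Branges space $\mathcal B'$ contained in $\mathcal B$ as a set.*

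The central theorem of [1], Theorem 5.4, is the last assertion in the case where $\lambda\notin\operatorname{supp}\rho$ and $\mathcal B'=\mathcal B$ as sets. The first assertion contains [1, Corollary 5.7].

For the operator version, let $S$ be multiplication by $z$ on
$$\operatorname{dom}S=\{f\in\mathcal B: zf\in\mathcal B\}.$$
For $m\in\mathcal B$, let $\mathcal V_m(\mathcal B)$ be the set of measures $\langle m,E_T(\cdot)m\rangle$. Here $T$ ranges over the selfadjoint extensions of $S$ in Hilbert spaces $\mathcal H\supseteq\mathcal B$, and $E_T$ is the projection-valued spectral measure of $T$. Let $\mathcal V_m^{\rm ext}(\mathcal B)$ be the subset coming from *canonical* extensions, meaning those with $\mathcal H=\mathcal B$.

As in [1], $T$ may be a selfadjoint linear relation. Then $E_T$ is the spectral measure of its operator part, extended by zero on its multivalued part. In either case $E_T(\{\lambda\})$ is the orthogonal projection onto $\ker(T-\lambda)$.

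Let $\widetilde{\mathcal B}$ be the set $\mathcal B$ with the inner product
$$\langle g,f\rangle_\sim=\langle g,f\rangle+a\,\overline{g(\lambda)}f(\lambda).$$

**Theorem 2.** *The space $\widetilde{\mathcal B}$ is a de Branges space. If $m\in\mathcal B$ and $m(\lambda)\ne0$, so that $K>0$, then:*

*(a) For every $\sigma\in\mathcal V_m(\mathcal B)$, the measure $\tilde\sigma=\sigma+a|m(\lambda)|^2\delta_\lambda$ belongs to $\mathcal V_m(\widetilde{\mathcal B})$.*

*(b) Every measure in $\mathcal V_m^{\rm ext}(\widetilde{\mathcal B})$ has mass either $0$ or $(a+1/K)|m(\lambda)|^2$ at $\lambda$.*

*Consequently, if $\sigma(\{\lambda\})=0$, then $\tilde\sigma\in\mathcal V_m(\widetilde{\mathcal B})\setminus\mathcal V_m^{\rm ext}(\widetilde{\mathcal B})$.*

The last assertion contains [1, Theorem 5.3], which assumes that $m$ has no real zeros and that $\lambda\notin\operatorname{supp}\sigma$.

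## 2. Earlier proofs and what is new

For the Hamburger moment problem, the effect of adding or removing point masses was studied by Berg and Christensen [3] and by Berg and Durán [4]. An argument of Durán, recorded in [2, Proposition 4.1(a)], shows that a new point mass destroys the N-extremality of an indeterminate measure. It uses two facts: every real point is an atom of some N-extremal solution, and that atom has the largest possible mass.

For de Branges spaces I know of two proofs, both in [1].

**The main proof of [1]** extends Durán's argument to obtain Theorem 5.3 and then deduces Theorem 5.4. It uses:

- Naimark's characterization of generalized spectral families (Proposition 2.6);
- the description of the spectra of canonical extensions (Proposition 2.12);
- Krein's integral representation (Proposition 2.16);
- the Krein–Naimark resolvent formula, a Nevanlinna parametrization, and the resulting maximal mass theorem (Theorems 3.4 and 3.6);
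- the correspondence between spectral measures and solutions of the moment problem (Theorems 4.8 and 4.10).

**The short proof** is [1, Remark 5.6], which the authors credit to comments of A. Poltoratski. It supposes that $\rho+a\delta_\lambda$ is extremal for $\mathcal B'$ and pulls back a function concentrated at $\lambda$ to a nonzero element of $\mathcal B'$. That element has norm zero in $\mathcal B$, a contradiction.

This is the simplest earlier proof of Theorem 5.4 that I know. It shows only that the restriction map is not onto. To get non-density, one must also show that its range is closed. To get Theorem 5.3, one still needs the correspondence above and the identification of canonical extensions with extremal solutions (Theorem 4.12).

**What is new here** is the pair of proofs below.

1. Theorem 1 is proved by one identity. The proof is direct, inverts no map, and never uses the space $\mathcal B'$ or its norm. It gives Theorem 5.4 and Corollary 5.7 of [1] together, and it identifies the direction in which density fails.
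2. Theorem 2 is proved from the axioms, using none of the five items listed above. An orthogonal sum constructs the required extension, and the mass of a single atom shows that the measure cannot come from a canonical one.

The two gains differ in size. Remark 5.6 is already only a few lines long, and it does not need (A1), so the saving for Theorem 5.4 taken alone is small. For Theorem 5.3, the whole Krein–Naimark theory is removed.

The ingredients are classical. The link between the kernel at a point and density after adding a Dirac mass there was studied for orthonormal systems by Pérez Riera and Varona [5]. The function $h$ below is the usual normal vector to the graph of a bounded functional. The dimension count in Section 4 adapts the standard bound on real defect subspaces of a symmetric operator [6]. The reciprocal of the kernel as the mass of an atom is familiar from de Branges' orthogonal expansions [7]. No result from these sources is assumed.

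## 3. Proof of Theorem 1

Define $h(t)=k(t)$ for real $t\ne\lambda$, and $h(\lambda)=-1/a$. Since $h=k$ holds $\rho$-almost everywhere, $h$ is a nonzero element of $L^2(\rho+a\delta_\lambda)$, with squared norm $K+1/a$. It is orthogonal to every $f\in\mathcal B$:
$$\int\bar h f\,d(\rho+a\delta_\lambda)=\int\bar k f\,d\rho-f(\lambda)=\langle k,f\rangle-f(\lambda)=0.\qquad\blacksquare$$

This completes the proof of the central theorem of [1]. The next section is independent of it.

## 4. Proof of Theorem 2

**The space $\widetilde{\mathcal B}$.** The inequalities
$$\|f\|^2\le\|f\|_\sim^2\le(1+aK)\|f\|^2$$
give completeness and (A1). The operations in (A2) and (A3) preserve both $\|f\|$ and $|f(\lambda)|$, so they preserve $\|f\|_\sim$. Thus $\widetilde{\mathcal B}$ is a de Branges space. Its multiplication operator has the same domain and action as $S$.

**Part (a).** Let $\sigma$ come from the selfadjoint extension $T$ in $\mathcal H\supseteq\mathcal B$. The map
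$$Jf=\bigl(f,\sqrt a\,f(\lambda)\bigr)$$
embeds $\widetilde{\mathcal B}$ isometrically in $\mathcal H\oplus\mathbb C$. For $f\in\operatorname{dom}S$ we have
$$J(zf)=\bigl(zf,\lambda\sqrt a\,f(\lambda)\bigr),$$
so the pair $(Jf,J(zf))$ lies in the graph of $T\oplus\lambda$. After identifying $\widetilde{\mathcal B}$ with its image, $T\oplus\lambda$ is therefore a selfadjoint extension of multiplication by $z$ in $\widetilde{\mathcal B}$. Its spectral measure at the vector $Jm$ is $\sigma+a|m(\lambda)|^2\delta_\lambda$.

**Part (b).** Now let $T$ be a selfadjoint extension acting in $\widetilde{\mathcal B}$ itself. Since $T$ is symmetric, $\ker(T-\lambda)$ is contained in
$$N=\{u\in\widetilde{\mathcal B}:\ \langle u,(z-\lambda)g\rangle_\sim=0\ \text{ for all }g\in\operatorname{dom}S\}.$$
We claim that $N=\mathbb Ck$. First, $k\in N$, because
$$\langle k,f\rangle_\sim=(1+aK)f(\lambda)\qquad(f\in\mathcal B).\tag{1}$$
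It remains to show that $\dim N\le1$. We do this by showing that evaluation at $w=\lambda+i$ is injective on $N$.

Let $u\in N$ with $u(w)=0$. By (A2), the function
$$g=\frac{u}{z-w}=\frac1{2i}\left(\frac{z-\bar w}{z-w}\,u-u\right)$$
belongs to $\mathcal B$. Since $zg=u+wg$, it belongs to $\operatorname{dom}S$. Put $p=(z-\lambda)g$. Then $u=p-ig$, and
$$0=\langle u,p\rangle_\sim=\|p\|_\sim^2+i\langle g,p\rangle_\sim .$$
The number $\langle g,p\rangle_\sim$ is real because $T$ is symmetric. Taking real parts gives $p=0$. As $g$ is entire, $g=0$, and so $u=0$. This proves the claim.

Hence $E_T(\{\lambda\})$ is either zero or the orthogonal projection of $\widetilde{\mathcal B}$ onto $\mathbb Ck$. In the second case, (1) gives
$$\langle m,E_T(\{\lambda\})m\rangle_\sim
=\frac{|\langle k,m\rangle_\sim|^2}{\langle k,k\rangle_\sim}
=\frac{(1+aK)^2|m(\lambda)|^2}{(1+aK)K}
=\Bigl(a+\frac1K\Bigr)|m(\lambda)|^2 .$$
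This proves (b).

Finally, if $\sigma(\{\lambda\})=0$, then $\tilde\sigma(\{\lambda\})=a|m(\lambda)|^2$. This lies strictly between the two values allowed by (b), so $\tilde\sigma\notin\mathcal V_m^{\rm ext}(\widetilde{\mathcal B})$. $\blacksquare$

## 5. Sharpness

The function $h$ accounts for the whole loss of density, and the hypothesis $\rho(\{\lambda\})=0$ cannot be dropped.

**Proposition 3.** *Let $\rho$ be a solution for $\mathcal B$, and put $\tilde\rho=\rho+a\delta_\lambda$.*

*(a) If $\rho(\{\lambda\})=0$, then*
$$L^2(\tilde\rho)\ominus\mathcal B=\bigl(L^2(\rho)\ominus\mathcal B\bigr)\oplus\mathbb Ch,$$
*where elements of $L^2(\rho)\ominus\mathcal B$ are given the value $0$ at $\lambda$. In particular, if $\rho$ is extremal, this complement is exactly $\mathbb Ch$.*

*(b) The measure $\tilde\rho$ is an extremal solution for some de Branges space with the same elements as $\mathcal B$ if and only if $\rho$ is extremal for $\mathcal B$ and $\rho(\{\lambda\})>0$.*

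*Proof.* (a) Each $u\in L^2(\tilde\rho)$ can be written uniquely as $u=v+ch$ with $v(\lambda)=0$, by taking $c=-a\,u(\lambda)$. Since $h\perp\mathcal B$, we have $u\perp\mathcal B$ in $L^2(\tilde\rho)$ if and only if $v\perp\mathcal B$ in $L^2(\rho)$. For such $v$,
$$\int\bar v h\,d\tilde\rho=\int\bar v k\,d\rho=0,$$
so the sum is orthogonal.

(b) By Theorem 1, the condition $\rho(\{\lambda\})>0$ is necessary. When it holds,
$$\rho\le\tilde\rho\le\Bigl(1+\frac a{\rho(\{\lambda\})}\Bigr)\rho .$$
Thus $L^2(\rho)$ and $L^2(\tilde\rho)$ consist of the same equivalence classes, and restriction maps $\mathcal B$ onto one if and only if it maps $\mathcal B$ onto the other. Since $\tilde\rho$ is a solution for the de Branges space $\widetilde{\mathcal B}$, the assertion follows. $\blacksquare$
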